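# Full mass dependence in Higgs boson production with any number of jets at large transverse momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leading-order simulations of Higgs boson production with up to three jets indicate that the heavy-top effective theory fails in nearly the same way for all jet multiplicities, with a relative suppression close to $1/p_T^2$. We solve the large-$p_T$ limit analytically for an arbitrary number of jets. For an isolated Higgs boson we express the entire leading-power dependence on the quark and Higgs boson masses through massless tree amplitudes, for all partonic channels and helicities. The ratio of the full to the effective cross section then falls as $m_t^4\ln^4(p_T^2/m_t^2)/p_T^4$ at every multiplicity. Without isolation this universality is lost. From two jets onwards, emission of the Higgs boson inside a gluon jet dominates, and the ratio falls only as $m_t^2/p_T^2$. We obtain the coefficient from a single process-independent function.

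## 1 Introduction

Gluon fusion couples the Higgs boson to light partons through a heavy-quark loop. Every additional jet can add a side to this loop, so that exact calculations quickly become difficult. Most multi-jet predictions therefore replace the loop by a local vertex [1], which is justified only while the loop is not resolved.

Greiner, Höche, Luisoni, Schönherr and Winter [2] quantified the failure of this approximation for one, two and three jets. They found that it is driven by the hardest transverse momentum in the event and depends little on the jet multiplicity. Between 0.4 and 1 TeV, their ratio of full to effective predictions is compatible with a common $1/p_T^2$ scaling.

In this paper we determine the actual asymptotic behaviour for any number $n$ of jets, at leading order in $\alpha_s$. There are three results.

1. For an isolated Higgs boson, eq. (3.4) gives all mass-dependent terms of the amplitude at leading power. It includes the double and single logarithms and is exact in the ratio of the Higgs boson and quark masses.
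2. For gluon amplitudes with one negative helicity, this dependence has the closed form (3.7) for all $n$.
3. For $n\ge2$ the cross section is dominated by a region absent for $n=1$, and is given by eqs. (4.4) and (4.5). The two cases differ by a power of $p_T$.

The exact one-jet amplitudes and their double logarithms have long been known [3], and the NLO corrections are available [4]. The two-jet amplitudes are known analytically [5]. Three jets have been treated numerically [2,6], and analytically for equal gluon helicities [7]. Mass effects at higher multiplicity have been included in the Regge limit [8], which differs from the fixed-angle limit studied here.

The works closest to ours are the following. Ref. [9] identified the top-mass logarithms in two-jet production. Braaten, Zhang and Zhang [10] separated $q\bar q\to Hg$ into hard, collinear and endpoint terms, and our first result extends this separation to all channels and multiplicities. The origin of the double logarithms in soft-quark exchange is known from refs. [11], and ref. [12] applies it to Higgs boson pairs. Fragmentation into Higgs bosons was studied in ref. [13], which mentions $g^*\to Hg$ in the effective theory but does not give its fragmentation function. To our knowledge, the all-multiplicity formulae and the loss of universality are new.

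Section 2 defines the limit and estimates the individual diagrams. Section 3 treats the amplitudes for an isolated Higgs boson, and Section 4 the cross sections. We conclude in Section 5.

## 2 Calculational setup

### 2.1 Kinematics and cuts

The process involves $N=n+2$ massless partons and the Higgs boson. We take all momenta outgoing and write $s_{jk}=(p_j+p_k)^2$. The quark in the loop has mass $m$ and Yukawa coupling $m/v$. We let the partonic centre-of-mass energy $Q$ grow at fixed non-zero $m$ and $m_H$, and define $L=\ln(Q^2/m^2)$.

For a fixed small $\delta>0$, the *hard region* is defined by

$$
|P_T|\ge\delta\,Q ,\qquad \Delta R_{\rm jet,jet}\ge\delta , \tag{2.1}
$$

where $P$ is the total momentum of any non-empty proper subset of the final state. For $n\le2$ the first condition is just a $p_T$ cut on each particle. For $n\ge3$ it also removes the balanced configurations at which the loop has a double-parton-scattering singularity [14].

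We call the Higgs boson *isolated* if, in addition, $\Delta R_{H,\rm jet}\ge\delta$ for all jets. This is automatic for $n=1$.

In the hard region the only multi-particle invariant that can be small is $s_{jH}$, for one final-state jet $j$, together with the equal invariant of the complementary set. All others are of order $Q^2$, and we call them hard.

### 2.2 Loop amplitudes

Each diagram consists of a quark loop carrying the Higgs vertex and a number of tree-level gluon currents $J=J^bT^b$. With $\hat p=\gamma_\mu p^\mu$, the amplitude is

$$
\mathcal M=-\frac{m^2}{16\pi^2v}\,I,\qquad
I=\sum_{\rm diagrams}\int\frac{d^d\ell}{i\pi^2}\,
\frac{\mathcal N}{\prod_{a=1}^{\nu}(\ell_a^2-m^2+i0)},\qquad
\mathcal N=\frac1m\,{\rm tr}\prod_a w_a(\hat\ell_a+m). \tag{2.2}
$$

The trace runs over Dirac and colour indices. The vertices are $w_H=1$ and $w=-g_s\hat J$. For an external gluon attached directly to the loop, $w_j=-g_sT^{b_j}\hat\varepsilon_j$. We call such gluons and the Higgs boson the *light-like legs*.

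Since ${\rm tr}\,T^b=0$, only loops with $\nu\ge3$ contribute. The trace is odd in $m$, so $\mathcal N=\mathcal N_0+O(m^2)$, where in $\mathcal N_0$ exactly one propagator numerator is replaced by $1$. The ultraviolet poles of the triangles are mass independent and cancel in the sum.

We will need two functions,

$$
f(s)=\int_0^1\frac{d\xi}{\xi}\ln\Big(1-\xi\bar\xi\frac{s+i0}{m^2}\Big),\qquad
h(s)=\int_0^1d\xi\,\ln\Big(1-\xi\bar\xi\frac{s+i0}{m^2}\Big), \tag{2.3}
$$

with $\bar\xi=1-\xi$. At large $|s|$, $f\to\frac12\ln^2(-s/m^2)$ and $h\to\ln(-s/m^2)-2$.

Consider the triangle formed by a gluon $j$, the Higgs boson and the conserved current $J$ of all other partons. With $q=p_j+p_H$ and $s=q^2$, it is known exactly [3,10]:

$$
\mathcal M_\triangle=\frac{\alpha_s}{6\pi v}\,F(s)\,(s-m_H^2)\;\tilde\varepsilon\cdot J,\qquad
\tilde\varepsilon=\varepsilon_j-p_j\,\frac{q\cdot\varepsilon_j}{q\cdot p_j}, \tag{2.4}
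$$

$$
F(s)=-\frac{3m^2}{s-m_H^2}\bigg\{2+\Big(1+\frac{4m^2}{s-m_H^2}\Big)\big[f(s)-f(m_H^2)\big]-\frac{2s}{s-m_H^2}\big[h(s)-h(m_H^2)\big]\bigg\}. \tag{2.5}
$$

The effective theory corresponds to $F=1$.

### 2.3 Size of the individual diagrams

We now bound all other diagrams throughout the hard region, using the standard combination of pinch analysis and power counting [15]. In this subsection $Q=1$, and $O(L^c)$ means a bound by some power of $L$.

With Feynman parameters $x_a$ summing to one, a diagram becomes

$$
\int dx\;\frac{\mathcal N(\bar\ell)}{\Delta^{\nu-2}}+\dots,\qquad
\Delta=m^2-\sum_{a<a'}x_ax_{a'}(\ell_a-\ell_{a'})^2 , \tag{2.6}
$$

up to a constant, where $\bar\ell_a=\sum_{a'}x_{a'}(\ell_a-\ell_{a'})$. The omitted terms have polynomial numerators and at least one power of $\Delta$ less in the denominator.

**Pinches.** The two vertices at which the incoming partons enter divide the loop into arcs $U$ and $V$. One arc is empty if they enter together. Invariants within an arc are non-negative and those between the arcs are non-positive. Hence $\Delta=m^2-A-B+C$ with $A,B,C\ge0$, where $A$ comes from $U$, $B$ from $V$, and $C$ contains the mixed terms.

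Write $p^2=p^+p^--p_T^2$, with the first incoming parton along the plus direction. For a line $a$, let $\alpha_a$ be the minus momentum emitted along its arc between the first incoming vertex and that line. Let $\beta_a$ be the plus momentum emitted along the rest of the arc. If $a$ precedes $a'$ in one arc, then $(\ell_a-\ell_{a'})^2\le\beta_a\alpha_{a'}$. Therefore

$$
A\le\alpha_U\beta_U,\qquad B\le\alpha_V\beta_V,\qquad \alpha_U=\sum_{a\in U}x_a\alpha_a\quad\text{etc.}
$$

Two lines in different arcs split the final state into momenta $P$ and $P'$, and

$$
-(\ell_a-\ell_{a'})^2=P^-P'^++P_T^2\le1,\qquad P^-P'^+\ge\alpha_a\beta_{a'}+\alpha_{a'}\beta_a .
$$

By eq. (2.1), either this invariant vanishes or $P_T^2\ge\delta^2$. Summing over lines gives

$$
(1-\delta^2)\,C\ \ge\ \alpha_U\beta_V+\alpha_V\beta_U\ \ge\ 2\sqrt{AB}. \tag{2.7}
$$

Rescaling the parameters of $U$ by $\rho$ produces the polynomial $A\rho^2-C\rho+B$. By eq. (2.7) the ratio of its roots stays away from one. Cancellations between timelike and spacelike terms therefore never pinch the contour, however small some $x_a$ are.

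At $m\neq0$ the only physical-region singularities are two-particle thresholds, because an on-shell massive quark cannot emit real particles and stay on shell [15]. The integrals are finite there. On the deformed contour $|\Delta|$ thus counts as the largest of its terms.

**Power counting.** A region in which each $x_a$ has a given order of magnitude contributes with weight

$$
\omega=\Delta^{2-\nu}\prod_{a\ne a_*}x_a ,
$$

where $x_{a_*}\sim1$ is the largest parameter. Since $\Delta\gtrsim m^2$, summing over regions costs only a power of $L$.

Suppose first that the loop does not have, as neighbouring legs, the Higgs boson and a gluon close to it. This covers all diagrams if the Higgs boson is isolated. It also covers a Higgs boson close to a quark jet, since a light quark never attaches to the loop alone.

The $\nu-3$ lines not adjacent to $a_*$ have $x_a\lesssim\Delta$. The product of the parameters of the two adjacent lines is also $\lesssim\Delta$. Indeed, either one leg next to $a_*$ has a hard virtuality, or both are light-like and their invariant is hard. Hence $\omega\lesssim1$ and

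$$
I_{\rm diagram}=O(L^c). \tag{2.8}
$$

Now let $n\ge2$ and $\nu\ge4$, and let the gluon $j$ and the Higgs boson be neighbours with $s=s_{jH}$ small. Call the lines before, between and after them $1,2,3$. There are three cases.

- For $a_*\ge4$ the previous argument gives $\omega\lesssim1$.
- For $a_*=2$ we have $s\,x_1x_3\lesssim\Delta$, and $x_a\lesssim\Delta$ for $a\ge4$.
- For $a_*=1$ we have $s\,x_3,\ x_2x_\nu,\ x_3x_\nu\lesssim\Delta$, and $x_a\lesssim\Delta$ for $4\le a<\nu$. If $\nu=4$, the bound on $x_3x_\nu$ holds because at least one of the other two legs is off shell. The case $a_*=3$ is symmetric.

In all cases $\omega\lesssim1/s$. The same inequalities show that one extra factor of $\Delta$, or of any $x_a$ with $a\ge4$, reduces the weight to $O(1)$.

It remains to estimate $\mathcal N(\bar\ell)$ when $x_a=0$ for all $a\ge4$. There $\bar\ell_{1,2,3}$ are combinations of $p_j$ and $p_H$, and so are parallel to $p_j$ up to $O(\sqrt s)$. Every term of $\mathcal N_0$ contains two of these slashed momenta, either adjacent or separated by $\hat\varepsilon_j$. Since $\hat p_j\hat p_j=\hat p_j\hat\varepsilon_j\hat p_j=0$ and $m^2\lesssim s$, we find $\mathcal N(\bar\ell)=O(\sqrt s)$. Therefore

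$$
I_{\rm diagram}=O\big(L^c/\sqrt{s}\big). \tag{2.9}
$$

A tree propagator $1/s$ occurs only in the current of all partons other than $j$, and hence only in the triangle (2.4).

## 3 Amplitudes for an isolated Higgs boson

### 3.1 Mass dependence from tree amplitudes

We use the following result of Kinoshita and Dittmaier [16]. At non-exceptional momenta, the mass singularities of a one-loop tensor integral are logarithmic and have two sources:

- two lines collinear to a light-like leg between them;
- a soft line between two light-like legs.

After subtracting terms that reproduce the integrand in these limits, one is left with a finite limit that does not depend on how the small masses vanish. In particular, the $O(m^2)$ terms in $\mathcal N$ can be dropped. We arrange the subtraction as in ref. [17].

Let $Y(\ell',\ell)$ be the sum of all amputated tree diagrams for an open, massless line of the loop flavour, with incoming momentum $\ell$ and outgoing momentum $\ell'$. It carries all external particles not displayed explicitly, with the vertices of eq. (2.2) and propagators $\hat\ell_a/\ell_a^2$. It is evaluated at $m=m_H=0$. Below, $j$ and $k$ run over all external gluons and the Higgs boson.

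**Soft limit.** Let the line between $j$ and $k$ be soft. Its neighbours carry momenta $p_j$ and $-p_k$. Only the term of $\mathcal N_0$ in which the soft line supplies the mass survives. Summed over diagrams, the coefficient of the three singular propagators is

$$
S_{jk}=-{\rm tr}\big[\hat p_kw_k\,w_j\hat p_j\;Y(p_j,-p_k)\big]. \tag{3.1}
$$

**Collinear limit.** Let the lines next to $j$ carry $\xi p_j$ and $-\bar\xi p_j$. Because $\hat p_jw_j\hat p_j=0$, one of these two lines must supply the mass. The coefficient of their propagators is

$$
K_j(\xi)={\rm tr}\big[(\xi\,w_j\hat p_j-\bar\xi\,\hat p_jw_j)\;Y(\xi p_j,-\bar\xi p_j)\big]. \tag{3.2}
$$

The round bracket equals $w_j\hat p_j$ for a gluon and $(\xi-\bar\xi)\hat p_H$ for the Higgs boson. Both $S_{jk}$ and $K_j$ are on-shell tree amplitudes with one extra massless quark pair.

**Overlap.** The function $K_j$ has endpoint poles only when the next leg $k$ is light-like. As $\bar\xi\to0$, the propagator beyond $k$ tends to $-\hat p_k/(\bar\xi s_{jk})$, and eq. (3.2) reduces to $S_{jk}/(\bar\xi s_{jk})$. The other endpoint is analogous. Thus

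$$
\overline K_j(\xi)=K_j(\xi)-\sum_{k\ne j}\frac1{s_{jk}}\Big(\frac{S_{jk}}{\bar\xi}+\frac{S_{kj}}{\xi}\Big) \tag{3.3}
$$

is regular at both endpoints. For incoming gluons it may have interior poles, which inherit the Feynman $i0$ and are not pinched, by eq. (2.7).

We first subtract $S_{jk}$ times its three massive propagators, for every ordered pair. This removes the soft singularities. In the region collinear to $j$ these subtractions equal the sum in eq. (3.3), so $\overline K_j$ is left over.

We remove this by subtracting $\overline K_j(\xi)$ times the two collinear propagators, with $\xi$ the light-cone fraction of the loop momentum. To make this counterterm ultraviolet finite, we subtract from it the same expression with $m$ replaced by $Q$. The counterterm has no soft singularity, because $\overline K_j$ is regular at the endpoints. The remaining integral therefore has a mass-independent limit.

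The soft terms integrate to scalar triangles. Up to power corrections these equal $[f(s_{jk})-f(p_j^2)-f(p_k^2)]/s_{jk}$, where at most one of $p_j^2,p_k^2$ is non-zero. In the collinear terms, the minus-component integral restricts $\xi$ to $[0,1]$, and the transverse integral gives a logarithm. Adding both back, we obtain

$$
\boxed{\;
\begin{aligned}
I={}&\sum_{j\ne k}\frac{S_{jk}}{s_{jk}}\big[f(s_{jk})-f(p_j^2)-f(p_k^2)\big]\\
&-\sum_j\int_0^1d\xi\;\overline K_j(\xi)\,\ln\frac{m^2-\xi\bar\xi\,p_j^2-i0}{Q^2}\;+\;I_0+o(1).
\end{aligned}\;} \tag{3.4}
$$

The remainder $I_0$ depends on neither $m$ nor $m_H$, and is the same for top and bottom loops. Once the amplitude is known for one choice of small masses, tree amplitudes determine it for all others.

Equation (3.4) holds for any multiplicity, channel and helicity assignment. Two consequences are immediate. Channels without external gluons have no double logarithm. Gluon pairs of opposite helicity do not contribute to it either, since then $\hat p_kw_kw_j\hat p_j=0$.

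### 3.2 A closed form for all multiplicities

Consider $N$ gluons with helicities $1^-,2^+,\dots,N^+$. We take the coefficient of ${\rm tr}(t^{b_1}\cdots t^{b_N})$, with $t=\sqrt2\,T$, and define

$$
u_a=\frac{\langle1a\rangle\langle1H\rangle}{\langle aH\rangle},\qquad u_1=u_{N+1}=0,\qquad
\Pi=\frac1{\langle12\rangle\langle23\rangle\cdots\langle N1\rangle}. \tag{3.5}
$$

Here $|H\rangle$ is the spinor of the Higgs momentum at $m_H=0$.

All trees needed are maximally helicity violating [18]. Each is a numerator divided by the cyclic product of spinor brackets:

- For a quark pair $q^-\bar q^+$ in QCD, the numerator is $\langle1q\rangle^3\langle1\bar q\rangle$.
- For $q^+\bar q^+$ and the Higgs boson, it is $\langle1q\rangle\langle1\bar q\rangle\langle1H\rangle^2$. The Higgs boson is placed between the quarks in the cyclic product, where it couples only to the quark line.

For a positive-helicity gluon, $w_a\hat p_a=-g_st^{b_a}|a][a|$. Inserting this in eqs. (3.1) and (3.2) and using the Schouten identity, we find

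$$
\begin{aligned}
\frac{S_{a,a+1}}{s_{a,a+1}}&\doteq\Pi\,u_au_{a+1},&\qquad
K_a&\doteq\frac{\Pi\,u_a^2}{\xi\bar\xi},\\
\frac{S_{aH}}{s_{aH}}&\doteq\Pi\,u_a(u_a-u_{a+1}),&
\frac{S_{Ha}}{s_{aH}}&\doteq\Pi\,u_a(u_a-u_{a-1}).
\end{aligned} \tag{3.6}
$$

The sign $\doteq$ means equality up to a constant of modulus $g_s^N$. The terms involving gluon 1 vanish. In $S_{1H}$ and $S_{H1}$ the tree has a single negative helicity, and $K_1$ is proportional to $\langle q\bar q\rangle^2\to0$.

The constants are fixed by the endpoint conditions. By eq. (3.3), the residue of $K_a$ at $\bar\xi=0$ is $S_{a,a+1}/s_{a,a+1}+S_{aH}/s_{aH}$. Since $u_a^2$ and $u_au_{a+1}$ are independent functions, the three constants involved are equal. The residue at $\xi=0$ links $a$ to $a-1$ in the same way. All constants therefore coincide, and $\overline K_a=0$ for every gluon.

For $K_H$ the quark pair is a colour singlet, so the tree is finite in the collinear limit. It is homogeneous in the spinors $\sqrt\xi\,|H\rangle$ and $\sqrt{\bar\xi}\,|H\rangle$. The two quark helicities then give

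$$
K_H=(\xi-\bar\xi)\Big(\frac{k_1}{\bar\xi}-\frac{k_0}{\xi}\Big),
$$

with $\xi$-independent $k_0$ and $k_1$. The endpoint residues are $k_1=\sum_aS_{Ha}/s_{aH}$ and $k_0=\sum_aS_{aH}/s_{aH}$. Hence $\overline K_H=-2(k_0+k_1)$.

Up to an overall phase, eq. (3.4) becomes

$$
\begin{aligned}
I=g_s^N\,\Pi\,\bigg\{&\sum_{a=2}^{N-1}u_au_{a+1}\,f(s_{a,a+1})\\
&+\sum_{a=2}^{N}u_a(2u_a-u_{a-1}-u_{a+1})\big[f(s_{aH})+X\big]\bigg\}+I_0+o(1),
\end{aligned} \tag{3.7}
$$

$$
X=2h(m_H^2)-f(m_H^2)-2L .
$$

For this helicity family, the whole dependence on the Higgs boson mass is carried by the same combination $X$ at every multiplicity.

### 3.3 Comparison with known amplitudes

For $q\bar q\to Hg$, choose $\varepsilon\cdot p_H=0$. The traces give $S_{gH}=S_{Hg}=g_s^2s\,\varepsilon\cdot J$, $\overline K_g=0$ and $\overline K_H=-4g_s^2\,\varepsilon\cdot J$. Thus

$$
I=2g_s^2\,\varepsilon\cdot J\,[f(s)+X]+I_0 .
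$$

This agrees in sign and normalization with the limit of eqs. (2.4) and (2.5), and with ref. [10].

For three gluons, set $s=s_{23}$, $t=s_{2H}$ and $u=s_{3H}$. Momentum conservation gives $u_2/u_3=-u/t$, and the braces in eq. (3.7) are proportional to

$$
f(s)+\Big(1+\frac{2s}{t}\Big)[f(t)+X]+\Big(1+\frac{2s}{u}\Big)[f(u)+X].
$$

This reproduces the mass dependence found by expanding the exact amplitude of refs. [3].

When all gluon helicities are equal, every tree in eq. (3.4) vanishes. Accordingly, the amplitudes of ref. [7] for up to three jets have no leading-power term.

## 4 Heavy-quark mass effects in cross sections

Let $\sigma_n$ be the partonic cross section weighted with a smooth, non-negative function $W$ of the momenta $p_i/Q$, supported in the hard region. The effective-theory amplitudes are homogeneous at large $Q$, so $\sigma_n^{\rm eff}$ tends to a constant times $\alpha_s^{n+2}/v^2$. We study the ratio $R_n=\sigma_n/\sigma_n^{\rm eff}$.

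### 4.1 An isolated Higgs boson

The leading term of eq. (3.4) is

$$
\mathcal M=-\frac{m^2L^2}{32\pi^2v}\sum_{j\ne k}\frac{S_{jk}}{s_{jk}}+O(m^2L). \tag{4.1}
$$

By eq. (3.7), the sum contains $\Pi\,\big(2\sum u_a^2-\sum u_au_{a+1}\big)$. Its double pole in $\langle aH\rangle$ multiplies a Parke–Taylor amplitude, so it does not vanish identically for any $N$. After summing over channels,

$$
R_n=c_n^{\rm iso}\,\frac{m^4L^4}{Q^4}\,\big[1+O(1/L)\big],\qquad c_n^{\rm iso}>0,\qquad n\ge1 . \tag{4.2}
$$

The coefficient is the phase-space integral of the square of eq. (4.1), divided by the effective-theory result. It involves only tree amplitudes.

### 4.2 A Higgs boson inside a gluon jet

For $n\ge2$ the Higgs boson can approach a final-state gluon $j$. In eq. (2.4) write $J=\mathcal T/s$, where $\mathcal T$ is the amputated QCD current. Then

$$
\mathcal M_\triangle=\frac{\alpha_s}{6\pi v}\,F(s)\Big(1-\frac{m_H^2}{s}\Big)\,\tilde\varepsilon\cdot\mathcal T .
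$$

For $s\sim m^2$ this is not suppressed by any power of $m/Q$.

Up to relative corrections of order $\sqrt s/Q$, the transverse components of $\mathcal T$ are the on-shell QCD amplitudes for $n$ jets. The longitudinal component is of relative order $\sqrt s/Q$, because $q\cdot\mathcal T=0$.

Let $\theta$ be the angle of the gluon to the boost axis in the rest frame of $q$. The vectors $\tilde\varepsilon$ span the plane orthogonal to the gluon direction in that frame. Summing over them and averaging over the azimuth gives $\frac12(1+\cos^2\theta)$ times the spin-summed QCD matrix element.

The light-cone fraction $z$ of the Higgs boson satisfies $1-z=\frac12(1-m_H^2/s)(1+\cos\theta)$. Consequently

$$
\Big(1-\frac{m_H^2}{s}\Big)^2\,\frac{1+\cos^2\theta}{2}=(1-z)^2+\Big(z-\frac{m_H^2}{s}\Big)^2,\qquad s\ge\frac{m_H^2}{z}. \tag{4.3}
$$

The phase space factorizes as $d\Phi_{n+1}=d\Phi_n\,ds\,dz/(16\pi^2)$. The triangle therefore gives the emission probability

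$$
\boxed{\;
D(z)=\Big(\frac{\alpha_s}{24\pi^2v}\Big)^2\int_{m_H^2/z}^{\infty}ds\;|F(s)|^2\Big[(1-z)^2+\Big(z-\frac{m_H^2}{s}\Big)^2\Big].\;} \tag{4.4}
$$

The integral converges, since $|F|^2\sim m^4\ln^4(s/m^2)/s^2$ at large $s$. To include bottom loops, replace $F$ by $F_t+F_b$.

We now compare with all remaining contributions, in units $Q=v=1$.

- The triangle squared gives $\int ds\,|F|^2\sim m^2$.
- Its kinematic corrections are bounded by $\int ds\,\sqrt s\,|F|^2\sim m^3$.
- Extending the $s$ integral to infinity changes it by $O(m^4L^4)$.
- By eqs. (2.8) and (2.9), the other diagrams sum to $O(m^2L^c/\sqrt s)$. Their square integrates to $O(m^4L^c)$.
- By the Cauchy–Schwarz inequality, their interference with the triangle is $O(m^3L^c)$.
- By eq. (2.8), the rest of the hard region contributes $O(m^4L^c)$.

We conclude that, for every $n\ge2$,

$$
\sigma_n=\int d\sigma^{\rm QCD}_{n\,\rm jets}\sum_{{\rm gluon\ jets}\ j}\int_0^1dz\,D(z)\;W\big|_{p_H=zq_j,\;p_j=(1-z)q_j}
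+O\Big(\frac{m^3L^c}{v^2Q^3}\Big), \tag{4.5}
$$

where $q_j$ is the gluon momentum in the pure QCD process. The QCD cross section scales as $1/Q^2$, and $D$ is positive and independent of $Q$. Whenever $W$ admits collinear configurations, it follows that

$$
R_n=c_n\,\frac{m^2}{Q^2}\,\big[1+O(mL^c/Q)\big],\qquad c_n>0,\qquad n\ge2. \tag{4.6}
$$

The coefficient $c_n$ is fixed by eq. (4.5) and depends on $m_H/m$.

In the limit $m_H\ll m$ the integral in eq. (4.4) can be done exactly, as shown in Appendix A:

$$
D(z)=\kappa\,\Big(\frac{\alpha_s\,m}{24\pi^2v}\Big)^2\big[z^2+(1-z)^2\big], \tag{4.7}
$$

$$
\kappa=\frac{\pi^2(164\ln2-62)-246\,\zeta(3)+157}{5}\simeq74.3 .
$$

### 4.3 Dependence on the jet multiplicity

In the hard region $Q$ and $p_{T,H}$ are of the same order. Convolution with parton distributions at fixed ratio of $p_{T,H}$ to the collider energy therefore preserves the scaling laws:

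| Final state | Full theory / effective theory |
|---|---|
| $H+1$ jet | $m_t^4\ln^4(p_T^2/m_t^2)/p_T^4$ |
| $H+n$ jets, isolated Higgs boson | $m_t^4\ln^4(p_T^2/m_t^2)/p_T^4$ |
| $H+n$ jets, $n\ge2$, no isolation | $m_t^2/p_T^2$ |

The multiplicity independence seen in ref. [2] thus extends to all $n$, as a scaling law, provided the Higgs boson is isolated. Otherwise $R_n/R_1$ grows without bound, as $p_T^2/(m_t^2L^4)$.

The hardest transverse momentum is also not sufficient to predict the suppression of an individual event. If $s_{jH}$ is of order $m_t^2$ for some gluon jet, the amplitude is unsuppressed however hard the event is.

These statements do not conflict with the numerical results of ref. [2], because the limit is approached slowly. The local exponent of $L^4/Q^4$ in $Q^2$ is $-2+4/L$, and $\ln(p_T^2/m_t^2)$ is only $3.5$ at 1 TeV. Moreover, by eq. (4.7), the loop radiates as much as a pointlike coupling cut off at $\sqrt s=\sqrt\kappa\,m_t\approx1.5$ TeV. Equation (4.5) can only become accurate well above this scale, which points to a 100 TeV collider.

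## 5 Conclusions

We have determined the large-$p_T$ mass dependence of Higgs boson production in gluon fusion for an arbitrary number of jets. For an isolated Higgs boson it is given by tree amplitudes through eq. (3.4), and the suppression relative to the effective theory has the same form at all multiplicities. Without isolation, two or more jets lead to a cross section that is larger by a power of $p_T$. Its leading term is the QCD jet cross section convolved with the function (4.4).

The results are asymptotic and hold at leading order. We have not computed the mass-independent remainder $I_0$, which does not enter the leading terms of the cross sections. We have also assumed that all jet thresholds scale with $p_T$. With fixed thresholds, or without the cut on balanced subsets, eq. (4.5) remains an asymptotic lower bound, since relaxing cuts can only increase a leading-order cross section. Final states with real top quarks, which include $g\to t\bar tH$ at lower order in $\alpha_s$ [13], are a separate process and are not considered.

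Two-parton final states also form the real-emission correction to one-jet production. Their faster growth suggests that rescaling by effective-theory $K$-factors, which works well at LHC energies [4], fails at sufficiently large $p_T$. Establishing where this happens requires combining eq. (4.5) with the virtual corrections.

## A The constant $\kappa$

Set $m=1$ and $m_H=0$, so that $\kappa=\int_0^\infty ds\,|F|^2$. With $\beta=\sqrt{1-4/s}$ and $\eta=\ln|(1+\beta)/(1-\beta)|$, eq. (2.5) reads

$$
F=-\frac3s\,G,\qquad G=6-2\beta\eta+\tfrac12(2-\beta^2)\eta^2\qquad(s<0).
$$

For $s>4$ one replaces $\eta$ by $\eta-i\pi$.

The function $F$ is analytic in the upper half plane, real for $s<4$, and $O(\ln^2 s/s)$ at infinity. Hence $\int_{-\infty}^{\infty}F^2ds=0$. Taking the real part and using $|ds|/s^2=\beta\,d\beta/2$ gives

$$
\kappa=2\int_4^\infty({\rm Im}\,F)^2ds-\int_{-\infty}^0F^2ds=9\pi^2J_1-\tfrac92J_2,
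$$

$$
J_1=\int_0^1\beta\big[(2-\beta^2)\eta-2\beta\big]^2d\beta,\qquad J_2=\int_1^\infty\beta\,G^2d\beta .
$$

For $J_1$, let $a_k=\int_0^1\beta^{2k}\eta\,d\beta$. Integration by parts gives

$$
a_0=2\ln2,\qquad a_1=\frac{2\ln2+1}{3},\qquad a_2=\frac{4\ln2+3}{10},\qquad
\int_0^1\beta^{2k-1}\eta^2d\beta=\frac2k\sum_{i<k}a_i .
$$

Therefore

$$
J_1=\tfrac{14}3a_0-\tfrac{34}3a_1+\tfrac{14}3a_2+1=\frac{164\ln2-62}{45}.
$$

For $J_2$, let $y=\beta^2-1$, so that $d\eta/d\beta=-2/y$. Differentiation shows that $\beta G^2=d\Phi/d\beta+\frac{41}{45}\eta^3$, where

$$
\Phi=y\Big[\frac{154}{15}-\frac{116}{15}\beta\eta+\frac{3\beta^2+29}{15}\eta^2+\frac{\beta(21\beta^2-64)}{45}\eta^3+\frac{3-3y+y^2}{24}\eta^4\Big].
$$

We have $\Phi(1)=0$, $\Phi(\infty)=-314/45$ and $\int_1^\infty\eta^3d\beta=12\zeta(3)$. Thus $J_2=[492\,\zeta(3)-314]/45$, which gives the value in eq. (4.7).
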